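\documentclass[12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\W}{\mathcal W}
\newcommand{\D}{\mathcal D}
\newcommand{\F}{\mathcal F}
\newcommand{\cl}{\operatorname{cl}}

\title[Transitivity and accessibility imply mixing]{Transitivity and accessibility imply mixing for strongly partially hyperbolic dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every transitive and accessible partially hyperbolic $C^1$ diffeomorphism whose center splits into dominated lines is topologically mixing. No genericity, invariant volume, orientation or dynamical coherence is assumed. When the center is one-dimensional, we prove moreover that either the center is topologically neutral or the whole manifold is a homoclinic class. Consequently, among robustly transitive diffeomorphisms with one-dimensional center, being a topologically mixing homoclinic class is an open and dense property in every $C^r$ topology.
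\end{abstract}

\maketitle

\section{Introduction}

For hyperbolic systems the difference between transitivity and topological mixing is well understood. A transitive Anosov diffeomorphism of a connected manifold is mixing. A transitive Anosov flow is mixing unless its strong stable and strong unstable bundles are jointly integrable \cite{Pl}. These statements hold for every system, with no need to perturb.

Beyond hyperbolicity, most results are perturbative. Abdenur and Crovisier \cite{AC} proved that a $C^1$ generic transitive diffeomorphism is mixing, and they asked:
\begin{enumerate}
\item Does robust transitivity always imply topological mixing?
\item If not, does it imply mixing on a $C^1$ open and dense set?
\end{enumerate}
A related problem \cite[Problem 7.25]{BDV} asks whether, on an open and dense set of robustly transitive partially hyperbolic systems, the manifold is a homoclinic class.

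Arbieto, Catalan and Santiago \cite{ACS} solved this problem and question (2) far from homoclinic tangencies, extending work of Bonatti, D\'iaz and Ures \cite{BDU}. Using \cite{CSY}, they reduce to \emph{strongly partially hyperbolic} diffeomorphisms, that is, those with a dominated splitting $E^s\oplus E_1\oplus\dots\oplus E_k\oplus E^u$ whose center bundles $E_i$ are lines. Further $C^1$ open and dense results for $k=1$ are due to Crovisier and Potrie \cite{CP}. On the other hand, Cheng, Gan and Shi \cite{CGS} answered question (1) negatively, with a partially hyperbolic skew product of the $3$-torus. Their example has invariant tori tangent to $E^s\oplus E^u$, so it is not accessible.

Our main result says that, for strongly partially hyperbolic systems, lack of accessibility is the only obstruction.

\begin{mainthm}\label{A}
Let $f$ be a transitive strongly partially hyperbolic $C^1$ diffeomorphism. If $f$ is accessible, then it is topologically mixing.

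More generally, suppose that some accessibility class $A$ is open. Then there is $\ell\geq1$ such that $A,\dots,f^{\ell-1}(A)$ are disjoint and have dense union, $f^\ell(A)=A$, and $f^\ell$ is topologically mixing on $\cl(A)$.
\end{mainthm}

Brin \cite{Br} proved that an accessible partially hyperbolic diffeomorphism without wandering points is transitive. When the center is one-dimensional, the non-open accessibility classes form a compact lamination of codimension one \cite{HHU}. Theorem \ref{A} therefore strengthens Brin's theorem in our setting, and gives a counterpart of the alternative for Anosov flows.

\begin{corollary}
Let $f$ be a strongly partially hyperbolic $C^1$ diffeomorphism.
\begin{itemize}
\item[a)] If $f$ is accessible and has no wandering points, then it is topologically mixing.
\item[b)] If $f$ is transitive and $k=1$, then either $E^s\oplus E^u$ is integrable, or $f$ is mixing up to a finite period, in the sense of Theorem \ref{A}.
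\end{itemize}
\end{corollary}

For $C^2$ volume preserving center bunched diffeomorphisms, item a) follows from the Kolmogorov property \cite{BW,HHU}. Our proof uses none of these three hypotheses.

We next turn to periodic points. The time-one map of the geodesic flow of a hyperbolic surface is transitive and accessible, and it has no hyperbolic periodic point. Its center is \emph{topologically neutral} in the sense of Bonatti and Zhang \cite{BZ}: short center arcs remain short under iteration. This behavior is the only exception.

\begin{mainthm}\label{B}
Let $f$ be a transitive and accessible partially hyperbolic $C^1$ diffeomorphism with one-dimensional center. Exactly one of the following holds:
\begin{itemize}
\item[a)] the center is topologically neutral;
\item[b)] the whole manifold is a homoclinic class, and $f$ has the large periods property of \cite{ACS}.
\end{itemize}
Case b) occurs if and only if $f$ has a hyperbolic periodic point.
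\end{mainthm}

Since neither theorem involves a perturbation, both can be used in any topology. They give a smooth answer to question (2) and to the problem from \cite{BDV} when $k=1$.

\begin{mainthm}\label{C}
Let $r\in\{1,2,\dots,\infty\}$, and let $\mathcal T^r$ be the $C^r$ interior of the set of transitive partially hyperbolic $C^r$ diffeomorphisms with one-dimensional center. For every $f$ in a $C^r$ open and dense subset of $\mathcal T^r$, the whole manifold is a topologically mixing homoclinic class.
\end{mainthm}

We do not treat centers that fail to split into lines, and we do not know whether Theorem \ref{B} extends to $k\geq2$.

The main idea is to apply the dichotomy between sensitivity and almost equicontinuity of transitive maps \cite{AY,AAB} to one bundle at a time. There is a largest $m$ such that the dynamics along $E^s\oplus E_1\oplus\dots\oplus E_m$ is equicontinuous at the points with dense orbit. We show that discs tangent to the complementary directions grow to a definite size and come back with bounded gaps. This plays the role of the SH property of Pujals and Sambarino \cite{PS}, but it is deduced from transitivity rather than assumed. Brin's argument then fills the gaps.

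Section 2 contains the definitions and Section 3 the tools. In Section 4 we study equicontinuity along plaques. Theorem \ref{A} is proved in Section 5, and Theorems \ref{B} and \ref{C} in Section 6.

\section{Precise Definitions}

Throughout, $M$ is a closed connected Riemannian manifold with distance $d$, and $f$ is a $C^1$ diffeomorphism of $M$.

\subsection{Topological dynamics}

A point is \emph{forward transitive} if its forward orbit is dense, and \emph{backward transitive} if its backward orbit is dense. The map $f$ is \emph{transitive} if it has a forward transitive point. In this case a residual set of points are both forward and backward transitive. The map is \emph{topologically mixing} if, for all non-empty open sets $U$ and $V$, we have $f^n(U)\cap V\neq\emptyset$ for every large $n$.

We say that $w$ \emph{$\eps$-follows} $z$ if $d(f^nz,f^nw)\leq\eps$ for all $n\geq0$.

\subsection{Partial hyperbolicity and accessibility}

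We call $f$ \emph{strongly partially hyperbolic} if it has a dominated splitting
$$TM=E_0\oplus E_1\oplus\dots\oplus E_k\oplus E_{k+1}$$
into non-trivial bundles, where $E_0=E^s$ is uniformly contracted, $E_{k+1}=E^u$ is uniformly expanded, and $\dim E_i=1$ for $1\leq i\leq k$. Unlike \cite{ACS}, we allow a center line to be uniformly contracted or expanded. The center is \emph{one-dimensional} if $k=1$. We write $E_{\leq m}=E_0\oplus\dots\oplus E_m$ and $E_{>m}=E_{m+1}\oplus\dots\oplus E_{k+1}$.

The bundles $E^s$ and $E^u$ integrate to the strong stable and strong unstable foliations. The \emph{accessibility class} of $x$ is the set of points that can be reached from $x$ by a finite concatenation of paths inside strong leaves. If there is only one class, $f$ is \emph{accessible}.

For $1\leq i\leq k$, an \emph{$i$-arc} is a compact regular $C^1$ arc tangent to $E_i$. By Peano's theorem there are $i$-arcs through every point. We do not assume that they are unique. When $k=1$, the center is \emph{topologically neutral} if for each $\eps>0$ there is $\delta>0$ such that every $1$-arc shorter than $\delta$ has all its forward and backward iterates shorter than $\eps$.

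\subsection{Periodic points}

The \emph{index} of a hyperbolic periodic point $p$ is the dimension of its stable manifold. Its \emph{homoclinic class} $H(p)$ is the closure of the set of transverse intersections of $W^s(O(p))$ and $W^u(O(p))$, where $O(p)$ is the orbit of $p$. Following \cite{ACS}, $f$ has the \emph{large periods property} if, for each $\eps>0$ and every large $n$, some fixed point of $f^n$ has an $\eps$-dense orbit under $f$.

\section{Some Tools}

From now on $f$ is transitive and strongly partially hyperbolic. Every statement has a counterpart for $f^{-1}$, with the order of the bundles reversed.

\subsection{Horizontal and vertical pairs}

By \cite{Go} there are continuous Euclidean norms on the bundles $E_i$ for which domination, contraction and expansion hold in one step. For $v=\sum v_i$ with $v_i\in E_i$, we put $|v|=\max\|v_i\|$.

The \emph{chord} of two nearby points is the velocity $v$, at time $1/2$, of the short geodesic $[0,1]\to M$ that joins them. Let $0\leq m\leq k$. The pair is \emph{$m$-vertical} if $\|v_i\|\leq|v|/10$ for all $i\leq m$. It is \emph{$m$-horizontal} if $\|v_i\|\leq|v|/10$ for all $i>m$. We omit $m$ when it is understood.

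The bundles are continuous, and in local coordinates the chord of $\{fx,fy\}$ is $Df(v)+o(|v|)$, uniformly. So we can fix $r_0>0$, $C\geq2$ and $\lambda<1$ with the properties below. A set is called \emph{small} if its diameter is at most $r_0$.

\begin{itemize}
\item[(P1)] The image under $f$ of a small vertical pair is vertical, even with $\lambda/10$ in place of $1/10$. The same holds for horizontal pairs and $f^{-1}$.
\item[(P2)] If $\{x,y\}$ is horizontal, $\{x',y'\}$ is vertical and the four points form a small set, then
$$d(x,y)+d(x',y')\leq C\,\big(d(x,x')+d(y,y')\big).$$
\item[(P3)] If the hypotheses of (P2) hold for the iterates at times $0,\dots,n$, then
$$d(f^nx,f^ny)\,d(x',y')\leq C\lambda^n\,d(x,y)\,d(f^nx',f^ny').$$
\end{itemize}

The \emph{chart at $x$} is $\exp_x$, with coordinates in the spaces $E_i(x)$. We may assume that distances and norms in a chart agree up to the factor $C$. We may also assume that reading a chord or a tangent vector $v$ of a small set in the chart at one of its points changes the norm of each component by at most $|v|/100$. In particular, the pairs of a small $i$-arc are $m$-horizontal for $m\geq i$ and $m$-vertical for $m<i$, and the length of the arc is comparable to its diameter.

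\subsection{Discs and plaques}

An \emph{$m$-vertical disc} of radius $r$ centered at $x$ is a small set, all of whose pairs are $m$-vertical, which in the chart at $x$ is the graph of a map from the closed $r$-ball of $E_{>m}(x)$ to $E_{\leq m}(x)$ vanishing at $0$. This map is $1/5$-Lipschitz. The disc is \emph{flat} if the map is zero. Horizontal discs are defined symmetrically.

The discs of a given small radius, with their centers marked, form a compact space in the Hausdorff topology. Increasing $C$, the contraction principle gives:
\begin{itemize}
\item[(P4)] A vertical and a horizontal disc of radius at least $r$, whose centers are at distance $t\leq r/C$, meet at exactly one point. This point lies within $Ct$ of both centers and depends continuously on the discs.
\end{itemize}

By the plaque family theorem \cite[Theorem 5.5]{HPS}, for each $m$ there is a continuous family of $C^1$ $m$-horizontal discs $\W^m(x)$ of fixed radius, centered at $x$ and tangent to $E_{\leq m}(x)$, which is locally invariant. This means that, for some $\sigma>0$,
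$$y\in\W^m(x),\ d(x,y)\leq\sigma\quad\Longrightarrow\quad fy\in\W^m(fx).$$
For $m=0$ we take the local strong stable manifolds. We write $\W^m_\delta(x)$ for the subdisc of radius $\delta$. Let $L\geq1$ be a Lipschitz constant for $f$ and $f^{-1}$. We reduce $\sigma$ so that $10L\sigma\leq r_0$.

\begin{lemma}\label{rim}
Let $\Omega$ be a small compact set all of whose pairs are $m$-vertical, and let $x\in\Omega$. Suppose that every point of $\Omega$ at distance less than $Cr$ from $x$ has a neighborhood in $\Omega$ homeomorphic to $E_{>m}(x)$. Then $\Omega$ contains a vertical disc of radius $r$ centered at $x$.
\end{lemma}

\begin{proof}
In the chart at $x$, the projection of $\Omega$ to $E_{>m}(x)$ is injective. Its image is compact and, by invariance of domain, meets the open $r$-ball in an open set. Hence it contains the closed $r$-ball.
\end{proof}

Let $D$ and $D'$ be vertical discs and $n\geq0$. We write $D\to_nD'$ if $f^{-n}(D')\subset D$ and each set $f^{-j}(D')$, $0\leq j\leq n$, has diameter less than $3\sigma$. These relations can be composed.

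\begin{lemma}\label{bowen}
Let $D$ be a vertical disc, or a closed topological subdisc of the same dimension. Given $z\in D$, $n\geq0$ and $0<\tau\leq\sigma$, put
$$D_n(z)=\{w\in D:\ d(f^jz,f^jw)\leq\tau\text{ for }0\leq j\leq n\}.$$
Call $w\in D_n(z)$ \emph{extreme} if $w\in\partial D$ or if one of these inequalities is an equality. If $d(f^nz,f^nw)\geq Cr$ for every extreme $w$, then $D\to_nD'$ for a vertical disc $D'$ of radius $r$ centered at $f^nz$.
\end{lemma}

\begin{proof}
By (P1) all pairs of $f^n(D_n(z))$ are vertical. The non-extreme points are interior points of $D_n(z)$. Apply Lemma \ref{rim}.
\end{proof}

We use this lemma with $\tau=\sigma$ unless we say otherwise.

\begin{lemma}\label{uniform}
Let $\D$ be a compact family of vertical discs and let $B$ be an open set. Suppose that each $D\in\D$ satisfies $D\to_nD'$ for some $n\geq1$ and some $D'$ of radius $\rho$ centered in $B$. Then the same holds with $n$ bounded on $\D$, if the radius is reduced to $\rho/(3C^2)$.
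\end{lemma}

\begin{proof}
Given $D$, let $\Omega$ be the preimage under $f^n$ of the central subdisc of $D'$ of radius $\rho/2$. It lies in the interior of $D$. If $\tilde D$ is close to $D$, we can slide $\Omega$ along $E_{\leq m}$, in the chart at the center of $D$, to a nearby topological disc $\tilde\Omega\subset\tilde D$. Its iterates up to time $n$ still have diameter less than $3\sigma$, so the pairs of $f^n(\tilde\Omega)$ are vertical. The point of $f^n(\tilde\Omega)$ that corresponds to the center of $D'$ lies in $B$, at distance at least $\rho/(3C)$ from the boundary. By Lemma \ref{rim}, the same $n$ works for $\tilde D$. We conclude by compactness.
\end{proof}

\subsection{Brin's argument}

Suppose that $A$ is an open accessibility class. Its iterates are accessibility classes, and by transitivity one of them meets $A$. So there is a least $\ell\geq1$ with $f^\ell(A)=A$. The sets $A,\dots,f^{\ell-1}(A)$ are disjoint and have dense union. The next lemma is the argument of \cite{Br}, applied to Cartesian powers.

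\begin{lemma}\label{brin}
Let $U_1,\dots,U_q$ and $V_1,\dots,V_q$ be non-empty open subsets of $A$. There is a positive multiple $t$ of $\ell$ such that $f^t(U_i)\cap V_i\neq\emptyset$ for all $i$.
\end{lemma}

\begin{proof}
Let $G=f^\ell\times\dots\times f^\ell$ act on $A^q$, and take $x\in A$ forward and backward transitive. The points $(f^{a_1\ell}x,\dots,f^{a_q\ell}x)$ are dense in $A^q$, and they are recurrent for $G$ and for $G^{-1}$.

Let $X$ be the union of all iterates of $\prod U_i$ under $G$. Take $y\in\cl(X)\cap A^q$, a point $y'$ in the product strong stable leaf of $y$, and an open neighborhood $P$ of $y'$. The strong stable saturation of $X$ is open and meets $P$, so it contains a recurrent point $p\in P$. Since $p$ is forward asymptotic to a point of $X$, it belongs to $\cl(X)$. Hence $y'\in\cl(X)$. The same holds for unstable leaves, and so $X$ is dense in $A^q$.

Thus some iterate of $\prod U_i$ meets $\prod V_i$. The intersection contains a recurrent point, so the iterate can be taken positive.
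\end{proof}

\subsection{Shadowing and perturbative tools}

The following two results are used only in Section 6. We put $a(x)=\|Df|E_1(x)\|$, which is the minimal expansion of $Df$ on $E_{>0}(x)$.

\begin{theorem}[Liao, Gan \cite{G}]\label{shadow}
Given $\chi,\eps>0$ there is $d_0>0$ with the following property. If $n\geq1$, $d(x,f^nx)<d_0$, and $\prod_{i=j}^{n-1}a(f^ix)\geq e^{\chi(n-j)}$ for $0\leq j<n$, then there is $p=f^np$ with $d(f^ip,f^ix)<\eps$ for $0\leq i\leq n$.
\end{theorem}

\begin{theorem}\label{perturb}
Let $2\leq r\leq\infty$. Among partially hyperbolic diffeomorphisms with one-dimensional center:
\begin{itemize}
\item[a)] accessibility is $C^1$ open \cite{Di} and $C^r$ dense \cite{BHHTU};
\item[b)] a $C^r$ small perturbation creates a periodic point near any given non-wandering point \cite{GS}.
\end{itemize}
\end{theorem}

\section{Equicontinuity Along Plaques}

\begin{definition}
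Let $O_m(\eps)$ be the set of points $x$ for which there is $\delta>0$ such that, for every $z\in B(x,\delta)$, each point of $\W^m_\delta(z)$ $\eps$-follows $z$. Let $S_m=\bigcap_{\eps>0}O_m(\eps)$. The \emph{forward index} $m^+$ is the largest $m\leq k$ with $S_m\neq\emptyset$.
\end{definition}

Note that $S_0=M$. The map $f$ sends a neighborhood of $z$ in its plaque diffeomorphically onto a neighborhood of $fz$ in its plaque, with uniform sizes. So the open set $O_m(\eps)$ is invariant. If it is non-empty, it contains every forward transitive point. Therefore $S_{m^+}$ contains every forward transitive point. Also, if $m^+<k$, then $O_{m^++1}(\eps)=\emptyset$ for all small $\eps$.

Using $f^{-1}$ and plaques tangent to $E_{>m}$, we define in the same way sets $S^-_m$, with $S^-_k=M$. The \emph{backward index} $m^-$ is the smallest $m\geq0$ with $S^-_m\neq\emptyset$.

\begin{lemma}\label{compare}
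Let $2C\eps\leq\sigma$. Suppose that $z'$ $\eps$-follows $z$, that $w'$ $\eps$-follows $w$, and that $\{z',w'\}$ is $m$-vertical.
\begin{itemize}
\item[a)] If the pairs $\{f^jz,f^jw\}$, $0\leq j\leq n$, are $m$-horizontal and have diameter at most $L\sigma$, then they have diameter at most $2C\eps$.
\item[b)] If $w\in\W^m(z)$ and $d(z,w)\leq\sigma$, then $w$ $2C\eps$-follows $z$.
\end{itemize}
\end{lemma}

\begin{proof}
In a), the pairs $\{f^jz',f^jw'\}$ are small, so they are vertical by (P1), and (P2) applies. Item b) follows from a) and local invariance, by induction on $n$.
\end{proof}

\begin{corollary}\label{nbhd}
Let $2C\eps\leq\sigma$. Every $x\in O_m(\eps)$ has a neighborhood $N_x$ such that item a) above holds for all $z,w\in N_x$. Moreover, for $1\leq i\leq m$, the forward iterates of any $i$-arc contained in $N_x$ have diameter at most $2C\eps$.
\end{corollary}

\begin{proof}
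Take $w'=w$, and let $z'$ be the intersection of $\W^m(z)$ with a flat vertical disc at $w$. The statement about arcs follows by induction, since the pairs of a small $i$-arc are $m$-horizontal.
\end{proof}

\begin{lemma}\label{sat}
The set $S_m$ is a union of strong stable leaves.
\end{lemma}

\begin{proof}
Let $x\in S_m$, let $y$ lie in its strong stable leaf, and let $\eps$ be small. We show that $y\in O_m(4C\eps)$. By invariance we may replace $x$ and $y$ by large forward iterates. Then, by continuity of the foliation, every point near $y$ is $\eps$-followed by a point near $x$.

Take $z$ near $y$ and $w\in\W^m_\delta(z)$, with $\delta$ small. Let $\bar z$ and $\bar w$ be points near $x$ that $\eps$-follow them. The intersection $v$ of $\W^m(\bar z)$ with a flat vertical disc at $\bar w$ $\eps$-follows $\bar z$, so it $2\eps$-follows $z$. Lemma \ref{compare}, applied with the vertical pair $\{v,\bar w\}$, shows that $w$ $4C\eps$-follows $z$.
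\end{proof}

When $m^-<m^+$, some center line is equicontinuous in both time directions. In this case the two kinds of equicontinuity occur at the same points.

\begin{proposition}\label{neutral}
If $m^-<m^+$, then $S_{m^+}=S^-_{m^-}$, and this set is a union of accessibility classes.
\end{proposition}

\begin{proof}
By symmetry and Lemma \ref{sat}, it suffices to show that each $y\in S^-_{m^-}$ belongs to $S_m$, where $m=m^+$. Fix a small $\eps$.

By Corollary \ref{nbhd} there is a ball $B(x_0,2\eta)$ such that the forward iterates of every $m$-arc in it have diameter at most $\eps$. Since $m>m^-$, the same corollary for $f^{-1}$ gives a small $\delta$ such that the backward iterates of every $m$-arc in $B(y,2\delta)$ have diameter less than $\eta$.

Let $z\in B(y,\delta)$ be backward transitive, and let $J$ be an $m$-arc of length $\delta$ with midpoint $z$. Some backward iterate of $J$ lies in $B(x_0,2\eta)$. Hence all \emph{forward} iterates of $J$ have diameter at most $\eps$.

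The endpoints $b,b'$ of $J$ form an $(m-1)$-vertical pair at all forward times. Let $p\in J$ and $v\in\W^{m-1}(p)$, with $d(p,v)\leq d(b,b')/C$. By (P3) and induction,
$$d(f^np,f^nv)\leq C\lambda^n\,d(p,v)\,\frac{d(f^nb,f^nb')}{d(b,b')}\leq\eps\qquad(n\geq0).$$
So every such $v$ $2\eps$-follows $z$.

Now let $w$ be close to $z$, and let $s$ be the norm of $z$ in the chart at $w$. For $p\in J$ near $z$, let $v(p)$ be the intersection of $\W^{m-1}(p)$ with a flat $(m-1)$-vertical disc at $w$. In this chart, both $J$ and the plaques are $1/5$-Lipschitz graphs. So the $E_m$-coordinate of $v(p)$ changes sign as that of $p$ runs from $-s$ to $s$. Where it vanishes, $\{v(p),w\}$ is $m$-vertical. If $s$ is below a threshold independent of $z$, this point $v(p)$ $2\eps$-follows $z$.

By Lemma \ref{compare}, there is $\delta'>0$, independent of $z$, such that each point of $\W^m_{\delta'}(z)$ $4C\eps$-follows $z$. By continuity this extends to all $z\in B(y,\delta)$. Thus $y\in O_m(4C\eps)$ for every small $\eps$.
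\end{proof}

The maximality of $m^+$ forces vertical discs to grow.

\begin{proposition}\label{growth}
There is $\rho_0>0$ such that every $m^+$-vertical disc $D$ centered at a point $x\in S_{m^+}$ satisfies $D\to_nD'$ for some $n\geq1$ and some disc $D'$ of radius $\rho_0$.
\end{proposition}

\begin{proof}
Put $m=m^+$. If $m=k$, nearby vertical pairs are uniformly expanded, and Lemma \ref{bowen} applies for large $n$. So assume $m<k$. Fix $\eps>0$ with $4C\eps\leq\sigma$ and $O_{m+1}(4C\eps)=\emptyset$.

Let $\pi\colon D\to\mathbb R$ be the $E_{m+1}$-coordinate in the chart at $x$. Two points of $D$ with the same value of $\pi$ form an $(m+1)$-vertical pair. For $z\in D$ near $x$ and $t$ near $\pi(z)$, the level set $\{\pi=t\}$ meets $\W^{m+1}(z)$ at one point $\gamma_z(t)$, which depends continuously on $(z,t)$.

\smallskip
\emph{Claim: there are $z\in D$ arbitrarily close to $x$, and $t$ arbitrarily close to $\pi(z)$, such that $\gamma_z(t)$ does not $\eps$-follow $z$.}

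Suppose not. Take $p$ near $x$ and $q\in\W^{m+1}_\delta(p)$, with $\delta$ small. Since $x\in S_m$, the plaques $\W^m(p)$ and $\W^m(q)$ meet $D$ at points $z$ and $w$ near $x$, which $\eps$-follow $p$ and $q$ respectively. Then $v=\gamma_z(\pi(w))$ $2\eps$-follows $p$, and $\{v,w\}$ is $(m+1)$-vertical. By Lemma \ref{compare}, $q$ $4C\eps$-follows $p$. So $x\in O_{m+1}(4C\eps)$, a contradiction. This proves the claim.

\smallskip
Take such $z$ and $t$, and consider the arc of $\gamma_z$ between $z$ and $\gamma_z(t)$. Let $n$ be the first time at which its image leaves the closed $\eps$-ball around $f^nz$. We can make $n$ as large as we like. Shortening the arc, we obtain an arc $\gamma$ with endpoints $z$ and $b$ such that:
\begin{itemize}
\item for $0\leq j\leq n$, the arc $f^j(\gamma)$ lies in $\W^{m+1}(f^jz)$, within $\eps$ of $f^jz$;
\item $d(f^nz,f^nb)=\eps$.
\end{itemize}
Choose $c\in\gamma$ with $d(f^nz,f^nc)=\eps/2$. We apply Lemma \ref{bowen} to $c$ and the topological disc $D^*=\pi^{-1}(\pi(\gamma))$.

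Let $w\in D^*_n(c)$ and put $s=d(f^nc,f^nw)$. Let $q\in\gamma$ satisfy $\pi(q)=\pi(w)$. By (P1) the pairs $\{f^jq,f^jw\}$, $0\leq j\leq n$, are $(m+1)$-vertical. By (P2),
$$d(f^nq,f^nc)+d(f^nq,f^nw)\leq Cs.$$
Apply (P3) between the times $j$ and $n$, with the horizontal pair $\{z,b\}$. This gives
$$d(f^jq,f^jw)\leq C^2\lambda^{n-j}s\qquad(0\leq j\leq n).$$
Suppose that $s<\eps/(2C^2)$. The first inequality shows that $q$ is not an endpoint of $\gamma$. The second gives $d(f^jc,f^jw)\leq3\eps<\sigma$. It also gives $d(q,w)\leq\eps\lambda^n$, so $w\notin\partial D$ when $n$ is large. Hence $w$ is not extreme.

The proposition follows with $\rho_0=\eps/(2C^3)$.
\end{proof}

\section{Topological Mixing: Proof of Theorem \ref{A}}

In this section $f$ has an open accessibility class $A$, of period $\ell$. We put $m=m^+$, and the words horizontal and vertical refer to this index. For a ball $B$, let $\F(B,r)$ be the compact family of vertical discs of radius $r$ centered in $\cl(B)$.

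\begin{proposition}\label{return}
There is an open and dense set $N$ with the following properties.
\begin{itemize}
\item[a)] Forward transitive points are dense in every vertical disc contained in $N$.
\item[b)] Let $B$ be a ball with $\cl(B)\subset N$, and let $r$ be small enough. Every vertical disc $D\subset N$ satisfies $D\to_nD'$ for some $n\geq1$ and some $D'\in\F(B,r)$. For $D\in\F(B,r)$, the time $n$ can be bounded by a constant $T$.
\end{itemize}
\end{proposition}

We first deduce the theorem.

\begin{proof}[Proof of Theorem \ref{A}]
Let $U,V\subset A$ be non-empty open sets. Choose $\eps>0$ and a non-empty open set $V'$ whose closed $\eps$-neighborhood lies in $V$. Choose $B$ and $r$ so that all discs of $\F=\F(B,r)$ lie in $A\cap N$.

The set $U\cap N$ contains a vertical disc. By item b), there are times $n_1<n_2<\cdots$, with $n_{i+1}-n_i\leq T$, such that $f^{n_i}(U)$ contains a disc $D_i\in\F$. These times are multiples of $\ell$.

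By item a), each $D\in\F$ has an interior point $x\in S_m$. By (P4), each point in a neighborhood of $x$ is $\eps$-followed by a point of $\tilde D$, for every $\tilde D\in\F$ close to $D$. By compactness we get non-empty open sets $U_1,\dots,U_q\subset A$ with the following property. For each $D\in\F$ there is $h$ such that every point of $U_h$ is $\eps$-followed by a point of $D$.

Apply Lemma \ref{brin} to all the pairs $(U_h,f^{-j}(V'))$, where $j\in[0,T]$ is a multiple of $\ell$. We obtain a multiple $t$ of $\ell$ such that $f^{t+j}(U_h)$ meets $V'$ for all such $h$ and $j$. Hence $f^{t+j}(D_i)$ meets $V$, and so
$$f^{n_i+t+j}(U)\cap V\neq\emptyset.$$
Every large multiple of $\ell$ has the form $n_i+t+j$. Thus $f^\ell$ is mixing on $\cl(A)$. If $f$ is accessible, then $A=M$ and $\ell=1$.
\end{proof}

It remains to prove Proposition \ref{return}.

\begin{proof}[Proof of item a)]
By Baire's theorem, it suffices to find an open and dense set $N$ such that every vertical disc $D$ centered at a point $x\in N$ has a forward iterate that meets any given non-empty open set $V$.

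\smallskip
\emph{Case $m^-<m$.} Let $N$ be the union of the iterates of $A$. The set $S_m$ is dense and is a union of accessibility classes, by Proposition \ref{neutral}. So it contains $N$. For every $\eps>0$, a forward transitive point close enough to $x$ is then $\eps$-followed by a point of $D$. For small $\eps$, the orbit of this point meets $V$.

\smallskip
\emph{Case $m^-\geq m$.} By Proposition \ref{growth} for $f^{-1}$, some backward iterate of $V$ contains an $m^-$-horizontal disc whose radius does not depend on $V$. The part of this disc lying over $E_{\leq m}$ is an $m$-horizontal disc. By (P1), after one more backward iterate it remains horizontal under small translations in a chart. So, by Lemma \ref{rim}, there is $\rho>0$, independent of $V$, with the following property. For some $l\geq0$ and some non-empty open set $Z$, each point of $Z$ is the center of a horizontal disc of radius $\rho$ contained in $f^{-l}(V)$.

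Fix $\eps$ with $2C\eps<\min\{\sigma,\rho/C\}$, and put $N=O_m(\eps)$. Given $D$ centered at $x\in N$, choose $s>0$ with $B(x,2s)\subset N_x$, where $N_x$ is given by Corollary \ref{nbhd}. Take a forward transitive point $z$ very close to $x$, and $n$ with $f^nz\in Z$. Let $\Delta\subset f^{-l}(V)$ be the horizontal disc centered at $f^nz$.

We apply Lemma \ref{bowen} to $f^{-1}$ and $\Delta$, for the time $n$. Let $f^nw$ be an extreme point. The pairs $\{f^jz,f^jw\}$, $0\leq j\leq n$, are horizontal and have diameter at most $\sigma$. One of them has diameter at least $\min\{\sigma,\rho/C\}>2C\eps$. By Corollary \ref{nbhd}, $w\notin N_x$, and so $d(z,w)\geq s$.

Therefore $f^{-n}(\Delta)$ contains a horizontal disc of radius $s/C$ centered at $z$. This radius does not depend on $z$. By (P4), the disc meets $D$ if $z$ is close enough to $x$. Hence $f^{n+l}(D)$ meets $V$.
\end{proof}

Growth alone does not give item b), because a large disc could become arbitrarily thin before it reaches $B$. The next lemma excludes this. The reason is that, when an orbit moves away horizontally from a disc that never reaches $B$, domination expands the vertical directions.

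\begin{lemma}\label{escape}
Let $0<\rho\leq\sigma/C^2$ and let $B$ be a ball. There is $r_1>0$ such that every vertical disc $D$ of radius $\rho$ with a forward transitive center $z$ satisfies $D\to_nD'$ for some $n\geq0$ and some $D'$ of radius $r_1$ centered in $B$.
\end{lemma}

\begin{proof}
Shrinking $B$, we may assume that $B=B(b,2\eta)$ with $L\eta\leq\sigma$. Let $K$ be the set of centers of those vertical discs of radius $\rho$ whose iterates $f^j$, $j\geq0$, all miss $B$. Fix a small $\kappa>0$, to be specified below.

The discs of radius $\rho$ centered outside the open $\kappa$-neighborhood of $K$ form a compact family. Each of them has an interior point with a forward iterate in $B$. By compactness, we can bound the time from above, and the distance from this point to the boundary of the disc from below. Lemma \ref{bowen} then gives the conclusion for all these discs, with one radius $r_1$.

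Suppose now that $z$ is within $\kappa$ of the center of a disc $D_0$ of radius $\rho$ whose forward iterates miss $B$. By (P4), $\W^m(z)$ meets $D_0$ at a point $z'$ with $d(z,z')\leq C\kappa$. Let $n$ be the first time with $d(f^nz,f^nz')\geq\eta$. This time exists, and it comes no later than the first visit of $z$ to $B(b,\eta)$. It also satisfies $CL^n\kappa\geq\eta$, so it is large when $\kappa$ is small.

The pairs $\{f^jz,f^jz'\}$, $0\leq j\leq n$, are horizontal, and the last one is the longest. By (P3), every $w\in D_n(z)$ satisfies
$$d(f^jz,f^jw)\leq C\lambda^{n-j}\,d(f^nz,f^nw)\qquad(0\leq j\leq n).$$
For extreme $w$, it follows that
$$d(f^nz,f^nw)\geq\min\{\sigma/C,\ \lambda^{-n}\rho/C^2\}\geq C\rho,$$
provided that $\kappa$ was chosen small enough. By Lemma \ref{bowen}, $D\to_nD_1$ for a disc $D_1$ of radius $\rho$ centered at $f^nz$.

We repeat this step as long as the center is within $\kappa$ of $K$. Each step advances time, and no step passes the first visit of $z$ to $B(b,\eta)$. So after finitely many steps we reach a disc of the compact family treated above.
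\end{proof}

\begin{proof}[Proof of item b)]
Let $D\subset N$ be a vertical disc. By item a), it has a subdisc centered at a forward transitive point, and this point lies in $S_m$. Proposition \ref{growth} gives $D\to_nD_1$, with $n\geq1$ and $D_1$ of radius $\rho_0$. Forward transitive points are dense in $D_1$. So one of them is the center of a subdisc of radius $\rho$, where $\rho\leq\sigma/C^2$ does not depend on $D$. By Lemma \ref{escape}, this subdisc leads to a disc of radius $r_1$ centered in $B$.

Now take $r\leq r_1/(3C^2)$ so small that the discs of $\F(B,r)$ lie in $N$. Lemma \ref{uniform} provides the bound $T$.
\end{proof}

\section{The Whole Manifold as a Homoclinic Class}

Theorems \ref{B} and \ref{C} follow from the next result, which needs no accessibility and holds for every $k$.

\begin{theorem}\label{homoclinic}
If $m^+=0$, there is a hyperbolic periodic point $p$ of index $\dim E^s$ such that $W^s(O(p))$ is dense and $M=H(p)$.
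\end{theorem}

\begin{proof}[Proof of Theorem \ref{B}]
Here $k=1$, so $m^+,m^-\in\{0,1\}$. If $m^-=0$ and $m^+=1$, then Proposition \ref{neutral} and accessibility give $S_1=S^-_0=M$. By Corollary \ref{nbhd} and compactness, the center is topologically neutral.

Otherwise, replacing $f$ by $f^{-1}$ if necessary, we have $m^+=0$. Let $p$ be given by Theorem \ref{homoclinic}, and let $\tau$ be its period. The closure of $W^s(p)$ has non-empty interior and is invariant under $f^\tau$. By Theorem \ref{A}, $f^\tau$ is transitive, so $W^s(p)$ is dense. Being a strong stable leaf, it meets $W^u(fp)$ transversally. By \cite[Section 4]{ACS}, such an intersection implies the large periods property on $H(p)=M$.

Finally, a center arc through a hyperbolic periodic point is expanded in one time direction as long as it stays short. So a hyperbolic periodic point excludes case a).
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
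Consider the elements of $\mathcal T^r$ that are accessible and have a hyperbolic periodic point. They form an open set, by Theorem \ref{perturb} a). To prove density, we first approximate by a smooth map if $r=1$. We create a periodic point with Theorem \ref{perturb} b), make it hyperbolic by a local perturbation, and then obtain accessibility from Theorem \ref{perturb} a). Theorems \ref{A} and \ref{B} apply to every element of this open and dense set.
\end{proof}

To prove Theorem \ref{homoclinic}, we turn the topological growth of Proposition \ref{growth} into exponential growth of the derivative. From now on $m^+=0$, and all discs are $0$-vertical.

\begin{lemma}\label{exponent}
There are $\rho,\chi,s>0$ with the following property. For every disc $D$ of radius $\rho$ there are arbitrarily large $n$, and points $x\in D$ at distance at least $s$ from $\partial D$, such that $\prod_{i=0}^{n-1}a(f^ix)\geq e^{2\chi n}$.
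\end{lemma}

\begin{proof}
Put $\rho=\rho_0/(3C^2)$. In each disc of radius $\rho$, consider the two points lying over the vectors of norm $\rho/2$ in $E_1$, and the subdiscs of radius $r$ centered at them. We fix $r$ so small that no pair with one point in each subdisc is $1$-vertical, and that both subdiscs stay a definite distance $s$ from the boundary.

Since $S_0=M$, Proposition \ref{growth} and Lemma \ref{uniform} give $T$ such that every disc of radius $r$ leads to a disc of radius $\rho$, in a time between $1$ and $T$. Starting from $D$, apply this to both subdiscs and repeat. For each binary word $\omega$ of length $q$, we obtain a disc $D_\omega$ of radius $\rho$ with $D\to_{n_\omega}D_\omega$ and $q\leq n_\omega\leq qT$. Put $K_\omega=f^{-n_\omega}(D_\omega)$.

Let $\pi$ be the $E_1$-coordinate on $D$. The $2^q$ intervals $\pi(K_\omega)$ are disjoint. Indeed, two points with the same value of $\pi$ form a $1$-vertical pair. If they belonged to different sets $K_\omega$, then by (P1) their images would still form a $1$-vertical pair in the disc of the longest common prefix of the two words. But there they lie in different subdiscs.

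So some interval $\pi(K_\omega)$ has length at most $2^{1-q}\rho$. Put $n=n_\omega$, and let $\Gamma$ be the curve in $D_\omega$ that lies over the $E_1$-axis. Its pairs are $1$-horizontal, and by (P1) so are those of $f^{-n}(\Gamma)$. The pairs of both curves are also $0$-vertical. Hence both are Lipschitz graphs over $E_1$, and their tangent vectors satisfy $|u|=\|u_1\|$ almost everywhere.

The length of $\Gamma$ is bounded below, while the length of $f^{-n}(\Gamma)$ is $O(2^{-q})$. So there is $x\in K_\omega$ with
$$\prod_{i=0}^{n-1}a(f^ix)=\|Df^n|E_1(x)\|\geq c\,2^q,$$
where $c>0$ does not depend on $q$. Take $\chi=(\log2)/(3T)$ and $q$ large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{homoclinic}]
Let $\mathcal P$ be the set of periodic points $p$ such that
$$\prod_{i=1}^{j}a(f^{-i}p)\geq e^{\chi j/2}\qquad\text{for all }j\geq1.$$
They are hyperbolic of index $\dim E^s$, and their local invariant manifolds have uniform size. Any two of them that are close enough are therefore homoclinically related. By the inclination lemma, there are only finitely many different sets $\cl(W^s(O(p)))$ with $p\in\mathcal P$.

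We claim that these sets cover $M$. Let $U$ be a non-empty open set. By Proposition \ref{growth}, a forward iterate of $U$ contains a disc $D$ of radius $\rho$. Take $x$ and $n$ as in Lemma \ref{exponent}. By Pliss' lemma \cite{Pli}, a definite proportion of the times $j\leq n$ satisfy
$$\prod_{i=h}^{j-1}a(f^ix)\geq e^{\chi(j-h)}\qquad(0\leq h<j).$$
Choose $\tau>0$ such that, for every $y$, the chords of vertical pairs within $\tau$ of $y$ are expanded by at least $e^{-\chi/2}a(y)$. Lemma \ref{bowen}, with this $\tau$, shows that at each such time $f^j(D)$ contains a disc of uniform radius centered at $f^jx$.

When $n$ is large, two such times $j_1<j_2$ give points that are as close as we wish. By Theorem \ref{shadow}, the segment between them is closely shadowed by a periodic orbit. Its point $p$ near $f^{j_2}x$ belongs to $\mathcal P$. By (P4), the local strong stable manifold of $p$ meets $f^{j_2}(D)$. So $U$ meets $W^s(O(p))$, which proves the claim.

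One of the finitely many closed invariant sets $\cl(W^s(O(p)))$ thus has non-empty interior. By transitivity it equals $M$. The set $W^u(O(p))$ is dense as well, because it meets the strong stable leaf of any forward transitive point near $p$.

We conclude as in \cite[Section 6]{ACS}. Each $y\in W^u(O(p))$ is approached by points of $W^s(O(p))$. Their local strong stable manifolds lie in $W^s(O(p))$ and cross $W^u(O(p))$ transversally near $y$. Hence $M=H(p)$.
\end{proof}

\begin{thebibliography}{BHHTU}

\bibitem[AC]{AC} F. Abdenur, S. Crovisier, \emph{Transitivity and topological mixing for $C^1$ diffeomorphisms}, arXiv:1111.4206.

\bibitem[AAB]{AAB} E. Akin, J. Auslander, K. Berg, \emph{When is a transitive map chaotic?}, in Convergence in Ergodic Theory and Probability, de Gruyter, 1996.

\bibitem[ACS]{ACS} A. Arbieto, T. Catalan, B. Santiago, \emph{Mixing-like properties for some generic and robust dynamics}, Nonlinearity 28 (2015).

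\bibitem[AY]{AY} J. Auslander, J. Yorke, \emph{Interval maps, factors of maps, and chaos}, T\^ohoku Math. J. 32 (1980).

\bibitem[BDU]{BDU} C. Bonatti, L. J. D\'iaz, R. Ures, \emph{Minimality of strong stable and unstable foliations for partially hyperbolic diffeomorphisms}, J. Inst. Math. Jussieu 1 (2002).

\bibitem[BDV]{BDV} C. Bonatti, L. J. D\'iaz, M. Viana, \emph{Dynamics beyond uniform hyperbolicity}, Springer, 2005.

\bibitem[BZ]{BZ} C. Bonatti, J. Zhang, \emph{Transitive partially hyperbolic diffeomorphisms with one-dimensional neutral center}, Sci. China Math. 63 (2020).

\bibitem[Br]{Br} M. Brin, \emph{Topological transitivity of one class of dynamic systems and flows of frames on manifolds of negative curvature}, Funct. Anal. Appl. 9 (1975).

\bibitem[BHHTU]{BHHTU} K. Burns, F. Rodriguez Hertz, M. A. Rodriguez Hertz, A. Talitskaya, R. Ures, \emph{Density of accessibility for partially hyperbolic diffeomorphisms with one-dimensional center}, Discrete Contin. Dyn. Syst. 22 (2008).

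\bibitem[BW]{BW} K. Burns, A. Wilkinson, \emph{On the ergodicity of partially hyperbolic systems}, Ann. of Math. 171 (2010).

\bibitem[CGS]{CGS} C. Cheng, S. Gan, Y. Shi, \emph{A robustly transitive diffeomorphism of Kan's type}, arXiv:1701.05282.

\bibitem[CP]{CP} S. Crovisier, R. Potrie, \emph{Robust transitivity versus trapping regions for partially hyperbolic diffeomorphisms}, arXiv:2607.04496.

\bibitem[CSY]{CSY} S. Crovisier, M. Sambarino, D. Yang, \emph{Partial hyperbolicity and homoclinic tangencies}, J. Eur. Math. Soc. 17 (2015).

\bibitem[Di]{Di} P. Didier, \emph{Stability of accessibility}, Ergodic Theory Dynam. Systems 23 (2003).

\bibitem[G]{G} S. Gan, \emph{A generalized shadowing lemma}, Discrete Contin. Dyn. Syst. 8 (2002).

\bibitem[GS]{GS} S. Gan, Y. Shi, \emph{$C^r$-closing lemma for partially hyperbolic diffeomorphisms with 1D-center bundle}, arXiv preprint, 2020.

\bibitem[Go]{Go} N. Gourmelon, \emph{Adapted metrics for dominated splittings}, Ergodic Theory Dynam. Systems 27 (2007).

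\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Pl]{Pl} J. Plante, \emph{Anosov flows}, Amer. J. Math. 94 (1972).

\bibitem[Pli]{Pli} V. Pliss, \emph{On a conjecture of Smale}, Differ. Uravn. 8 (1972).

\bibitem[PS]{PS} E. Pujals, M. Sambarino, \emph{A sufficient condition for robustly minimal foliations}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem[HHU]{HHU} F. Rodriguez Hertz, M. A. Rodriguez Hertz, R. Ures, \emph{Accessibility and stable ergodicity for partially hyperbolic diffeomorphisms with 1D-center bundle}, Invent. Math. 172 (2008).

\end{thebibliography}

\end{document}
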